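\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}

\begin{document}

\title[Hard spheres out of equilibrium]{Infinitely many hard spheres out of equilibrium: a multi-time Liouville approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove almost sure global existence and uniqueness for the motion of infinitely many hard spheres in two non-equilibrium situations, with no smallness assumption on the density. The first is a tube of any dimension, with any initial law whose relative entropy in a piece of length $L$ is $O(L(\log L)^\theta)$ for some $\theta<1$. This includes all translation invariant states with finite entropy and energy per unit length. The condition is sharp: for $\theta=1$ uniqueness can fail with probability one. The second is the Riemann problem for hard disks in the whole plane, where Gibbs states with different activities, temperatures and mean velocities are put in contact. Both results rest on a superexponential bound for the fast propagation of disturbances. We obtain it by applying Liouville's theorem to a system in which each sphere is stopped at its own time.
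\medskip\\
\textit{AMS Subject Classifications} (2020): 82C22, 70F45, 37A60, 82C05\\
\textit{Key words}: Hard spheres, infinite particle dynamics, non-equilibrium states, Riemann problem, relative entropy.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for infinitely many spheres of unit mass and unit diameter whose centres $q_i$ lie in a domain $\Lambda\subset\R^d$, $d\geq2$. Between contacts the spheres move freely,
\begin{subequations}\label{HS}
\begin{equation}
\dot q_i=v_i,\qquad \dot v_i=0 .
\end{equation}
They are reflected specularly at $\partial\Lambda$, and when $e=q_i-q_j$ has length one they collide according to
\begin{equation}\label{coll}
v_i'=v_i-\big((v_i-v_j)\cdot e\big)e,\qquad v_j'=v_j+\big((v_i-v_j)\cdot e\big)e .
\end{equation}
The initial configuration
\begin{equation}
\omega=\{(q_i(0),v_i(0))\}_i
\end{equation}
\end{subequations}
is random. We ask whether \eqref{HS} has almost surely a unique global solution when the law of $\omega$ is \emph{not} an equilibrium state.

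This question comes before any study of transport in an infinite gas (see \cite{Sp}, and \cite{PS} for the present state of the hydrodynamic problem). For instance, the standard way of producing a shock or a heat current is to put two infinite reservoirs in contact. The resulting state is singular with respect to every equilibrium state, and one first has to know that it evolves at all.

For particles interacting through a potential there is a well developed theory. After the one-dimensional result of Lanford \cite{La68}, Dobrushin and Fritz treated singular potentials in dimensions one and two \cite{DF,FD}. Their one-dimensional theorem allows a hard core, but the potential diverges there and no collision takes place. Bounded potentials were handled in dimension three in \cite{CMP} and in tubes in \cite{BCM}, and translation invariant states were considered in \cite{SS}. These works control the motion through the energy.

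For hard spheres a control of the energy is not enough. A collision carries a disturbance across a whole diameter in no time, so a row of nearly touching spheres transmits signals arbitrarily fast even if all velocities are bounded. A signal may even arrive from infinity \cite{La75}. Such rows must be excluded by a probabilistic argument, and at all times. In equilibrium this is possible because the law is the same at every time. This is the basis of Sinai's cluster dynamics \cite{Si} and of Alexander's theorem \cite{Al76}, which gives the dynamics almost everywhere for Gibbs states. Out of equilibrium the law at positive times is unknown. To our knowledge, no global result was available for the states mentioned above, even in a tube.

We solve the problem in the following two cases. Uniqueness is always meant among solutions whose speeds grow at most like $|q|^a$ for some $a<1$.
\begin{enumerate}[i)]
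\item In a tube of any dimension, \eqref{HS} is almost surely well posed for \emph{every} initial law with finite entropy and energy per unit length. The relative entropy in a piece of length $L$ may even grow like $L(\log L)^\theta$ with $\theta<1$ (Theorem \ref{thmtube}). The statement is false for $\theta=1$ (Proposition \ref{sharp}).
\item In the whole plane, \eqref{HS} is almost surely well posed for every Riemann problem. That is, the plane is divided into finitely many polygonal regions, each carrying a Gibbs state with arbitrary parameters (Theorem \ref{thmplane}).
\end{enumerate}
We do not treat states that are out of equilibrium throughout $\R^d$, $d\geq2$, nor a plane interface in $\R^3$; see Remark \ref{limit}.

The idea is as follows. A disturbance that crosses a distance $L$ in a fixed time must find about $L$ pairs of spheres whose gaps are polynomially small in $L$. It finds them at different times, and there are too few of them at any one time to give a useful estimate. We therefore stop each sphere when the disturbance is about to reach it. The map from initial states to stopped states preserves Lebesgue measure and energy, and all the small gaps appear in its image simultaneously. This gains a factor $e^{-cL\log L}$ and loses only $e^{CL}$, provided that $O(L)$ spheres are involved.

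The paper is organized as follows. Section 2 contains the definitions and a static estimate. In Section 3 we prove the propagation bound. Section 4 gives the two existence theorems; for the plane, the main task is to show that only $O(L)$ of the roughly $L^2$ disks in a ball of radius $L$ matter. Section 5 contains examples, including the one that shows optimality.

\section{Preliminaries}

\subsection{Solutions and finite systems}

The domain $\Lambda$ is either $\R^2$ or a \emph{tube} $\R\times D$. Here $D\subset\R^{d-1}$ is a compact convex set with smooth boundary and with $0$ in its interior. A configuration is \emph{admissible} if its centres lie in $\Lambda$ at mutual distances at least $1$. We write $B_r=\{|q|<r\}$, and $\omega\cap B_r$ denotes the spheres of $\omega$ with centre in $B_r$.

\begin{definition}
A \emph{solution} on $[0,T]$ is a family of continuous piecewise linear paths, admissible at all times and obeying \eqref{HS}, in which each sphere has finitely many contacts. Each contact must be a transversal collision, either with exactly one other sphere or with the wall. The solution is \emph{tempered} if there are $a<1$ and $C$ such that
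$$|v_i(t)|\leq C(1+|q_i(t)|)^a\qquad\text{for all } i \text{ and all } t\in[0,T].$$
\end{definition}

Velocities are taken right-continuous. A set of spheres is \emph{isolated} during a time interval if none of them touches a sphere outside the set. The motion of a finite isolated set is determined by its initial state.

We use the following classical theorem; see \cite{Al75}, \cite[Section 4.2]{CIP} and, for billiards with piecewise smooth boundary, \cite[Chapter 6]{CFS}.

\begin{theorem}\label{finite}
Consider $N<\infty$ spheres in $\Lambda$, or in a bounded planar domain whose boundary consists of finitely many segments and circular arcs. Lebesgue almost every admissible state has a solution for all times. The resulting flow is invertible and preserves Lebesgue measure and kinetic energy.
\end{theorem}

\subsection{States with bounded correlations}

\begin{definition}
A random configuration $\omega$, admissible or not, has \emph{bounded correlations} if there are $z,\beta>0$ such that, for all $N$ and all measurable $f\geq0$,
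\begin{equation}\label{corr}
\E\sum_{\xi_1,\dots,\xi_N\in\omega\ \mathrm{distinct}}f(\xi_1,\dots,\xi_N)\leq\int f\,\prod_{i=1}^N z e^{-\beta|v_i|^2}\,\dd q_i\,\dd v_i ,
\end{equation}
where $\xi_i=(q_i,v_i)$.
\end{definition}

The hard core is repulsive, so every grand canonical Gibbs state of hard spheres has this property. The constants depend only on the activity, the temperature and the mean velocity. The property passes to subconfigurations and to finite independent unions.

We call a finite set of points \emph{$R$-short} if it can be ordered so that $\sum_{i=1}^N|q_i-q_{i-1}|\leq R$, where $q_0=0$. Subsets of an $R$-short set are $R$-short. In polar coordinates one finds that the ordered $N$-tuples satisfying this inequality fill a volume
\begin{equation}\label{vol}
\frac{(c_dR^d)^N}{(dN)!},\qquad\text{and}\qquad \sum_{N\geq0}\frac{(\kappa R^d)^N}{(dN)!}\leq\exp(\kappa^{1/d}R)\quad(\kappa>0).
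\end{equation}
The next estimate is of the type used for greedy paths in \cite{GM}.

\begin{lemma}\label{static}
Assume \eqref{corr} and let $\eps>0$. There are $M,C,c>0$ and $\delta\in(0,1/3)$, depending only on $\eps,z,\beta,d$, with the following property. For every $L\geq1$, with probability at least $1-Ce^{-cL}$, for all $R\geq L$ and all $R$-short $F\subset\omega$:
\begin{enumerate}
\item $\sum_{i\in F}|v_i|^2\mathbf 1_{\{|v_i|>M\}}\leq\eps R$;
\item $F$ contains at most $\eps R$ disjoint pairs whose distance lies in $[1,1+3\delta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
After halving $\eps$ it is enough to consider integers $R$. Put
$$\kappa_M=c_dz\int_{|v|>M}e^{-\beta|v|^2/2}\dd v .$$
By \eqref{corr} and \eqref{vol}, the probability that (1) fails for a given $R$ is at most $\exp(-\beta\eps R/2+\kappa_M^{1/d}R)$. For large $M$ this is at most $e^{-\beta\eps R/4}$.

If (2) fails, there are $N=\lceil\eps R\rceil$ disjoint pairs. Their first members form an $R$-short set, and each second member lies in a shell of volume at most $C\delta$. The probability is therefore at most
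$$(C\delta R^d)^N/(dN)!\leq(C'\delta\eps^{-d})^N,$$
which is at most $e^{-\eps R}$ for small $\delta$. It remains to sum over $R\geq L$.
\end{proof}

\section{A bound on the propagation of disturbances}

In this section we fix $T>0$, $a\in(1/2,1)$ and an integer $K\geq1$. For a large integer $L$ we set
\begin{equation}\label{param}
V=L^a,\qquad n=K\lceil L^{(1+a)/2}\rceil,\qquad h=\frac{2VT}{n}\leq 2TL^{-(1-a)/2}.
\end{equation}
Thus $n=o(L)$, and we may assume $h\leq1$. We use a fine grid $s_l=lT/n$ and a coarse grid $t_k=kT/K$. The intervals $[s_l,s_{l+1}]$ are called \emph{steps} and the intervals $[t_k,t_{k+1}]$ \emph{windows}.

Let $x$ be a solution on $[0,T]$ with finitely many spheres and with all speeds at most $V$. During one step each sphere moves by at most $h/2$. Two spheres are \emph{adjacent} at a given time if their distance is at most $1+h$.

\begin{definition}
The \emph{front} $r_0>r_1>\dots>r_n$ of $x$ is defined as follows. Put $r_0=L$. Given $r_l$, the \emph{core} $\mathcal C_l$ is the set of spheres whose component in the adjacency graph at time $s_l$ lies in $B_{r_l-2}$, and
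$$r_{l+1}=\Big\lfloor\min\Big(r_l-2,\ \min_{i\notin \mathcal C_l}|q_i(s_l)|\Big)\Big\rfloor-1 .$$
\end{definition}

The front depends on $x$ only. Nevertheless it limits the influence of any change made outside $B_L$.

\begin{lemma}\label{front}
The following hold.
\begin{enumerate}
\item During the step $[s_l,s_{l+1}]$ the core $\mathcal C_l$ is isolated, and all other spheres satisfy $|q|>r_{l+1}$. In particular $\mathcal C_{l+1}\subset\mathcal C_l$.
\item Let $x'$ be a solution, finite or not, which coincides with $x$ in $B_L$ at time $0$. Assume that its spheres have speed at most $V$ while they are in $B_{L+1}$. Then $x$ and $x'$ coincide in $B_{r_n}$ during $[0,T]$.
\item If $\Delta_l:=r_l-r_{l+1}>4$, the adjacency graph at time $s_l$ contains a simple path in $B_{r_l}$ with at least $(\Delta_l-4)/2$ edges. Its vertices belong to $\mathcal C_{l-1}\setminus\mathcal C_l$, where $\mathcal C_{-1}$ is the set of all spheres.
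\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) together, (1) being the case $x'=x$. Suppose that $x$ and $x'$ coincide in $B_{r_l}$ at time $s_l$. The core is then part of both configurations. Consider any other sphere of either solution. If it lies in $B_{r_l}$ at time $s_l$, it is a sphere of $x$ at distance more than $1+h$ from the core. If not, it keeps $|q|\geq r_l-h/2$ during the step, while the core stays in $B_{r_l-2+h/2}$. In neither case can it touch the core. So the core is isolated and has the same motion in both solutions.

The other spheres start the step with $|q|\geq r_{l+1}+1$, and so they keep $|q|>r_{l+1}$. Hence $x$ and $x'$ coincide in $B_{r_{l+1}}$ during the step, and we conclude by induction.

For (3), there is a sphere outside $\mathcal C_l$ with $|q(s_l)|<r_{l+1}+2<r_l-2$. Take a shortest path from it to a sphere with $|q(s_l)|\geq r_l-2$. Edges have length at most $2$, so this path lies in $B_{r_l}$ and has at least $(\Delta_l-4)/2$ edges. Its vertices are not in $\mathcal C_l$, and by (1) they are in $\mathcal C_{l-1}$.
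\end{proof}

For each $l$ with $\Delta_l>4$ we choose a path as in (3) and call it the $l$-th \emph{bridge}. It contains at least $(\Delta_l-4)/4$ disjoint adjacent pairs. Different bridges are disjoint.

In the plane we shall need to discard most of the spheres. The following notion is a discretized form of the backward clusters of kinetic theory \cite{La75,APST}.

\begin{definition}
A \emph{pruning} of $x$ is a sequence of sets of spheres $P_0\supset P_1\supset\dots\supset P_{K-1}$ such that $P_k$ is isolated during $[t_k,t_{k+1}]$. The \emph{lifetime} of $i\in P_0$ is $\max\{t_{k+1}\,;\,i\in P_k\}$. The pruning is \emph{$A$-thin} if the points $q_i(\sigma_i)$, $i\in P_0$, form an $AL$-short family for every choice of times $\sigma_i$ not exceeding the respective lifetimes.
\end{definition}

We can now state the main estimate.

\begin{proposition}\label{key}
Let $\omega$ be a finite random configuration satisfying \eqref{corr}, and let $A\geq1$. Let $\mathcal B$ be the event that
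\begin{enumerate}[(a)]
\item $\omega$ is admissible and has a solution on $[0,T]$ with speeds at most $V$;
\item this solution has an $A$-thin pruning such that the bridges contained in $P_{K-1}$ have in total at least $L/10$ disjoint adjacent pairs.
\end{enumerate}
Then $\mathbb P(\mathcal B)\leq e^{-cL\log L}$ for $L\geq L_*$. The constants $c>0$ and $L_*$ depend only on $d,z,\beta,T,a,K,A$.
\end{proposition}

\begin{proof}
\emph{Stopping the spheres.} Assume that $\mathcal B$ occurs. For $l<n$ put $Q_l=\mathcal C_l\cap P_k$, where $[t_k,t_{k+1}]$ is the window containing the step $[s_l,s_{l+1}]$. Put $Q_n=\varnothing$. These sets decrease, and $Q_l$ is isolated during its step. For $i\in P_0$ let
$$\lambda_i=\min\{l\,;\,i\notin Q_l\},\qquad (\hat q_i,\hat v_i)=\big(q_i(s_{\lambda_i}),v_i(s_{\lambda_i})\big).$$

Now fix a vector $\lambda$ with entries in $\{0,\dots,n\}$. Define a map $\Psi_\lambda$ on labelled tuples as follows. For $l=0,\dots,n-1$ in turn, run the finite dynamics of the spheres $\{i\,;\,\lambda_i>l\}$ for a time $T/n$, and leave the other coordinates unchanged. By Theorem \ref{finite}, each of these operations is injective on its domain and preserves Lebesgue measure and $\sum|v_i|^2$. The same is then true of $\Psi_\lambda$. By \eqref{corr}, for every measurable set $G$,
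\begin{equation}\label{liou}
\mathbb P\big(\Psi_\lambda \text{ maps some tuple of distinct points of }\omega\text{ into }G\big)\leq\int_G\prod_i ze^{-\beta|\hat v_i|^2}\dd\hat q_i\,\dd\hat v_i .
\end{equation}
Since each $Q_l$ is isolated, the stopped states $(\hat q_i,\hat v_i)$ are the image under $\Psi_\lambda$ of the initial states of $P_0$.

\emph{Constraints on the stopped states.} Let $m=\lceil L/10\rceil$ and choose $m$ pairs as in (b). By Lemma \ref{front}(3), both members of a pair in the $l$-th bridge have $\lambda_i=l$. Their stopped positions are therefore at a distance in $[1,1+h]$. Call one member of each pair a leader and the other its follower.

Let $N=|P_0|-m$ be the number of spheres which are not followers. By thinness we can label them so that $\sum_{i=1}^N|\hat q_i-\hat q_{i-1}|\leq AL$, with $\hat q_0=0$. The followers are labelled in the order of their leaders.

Next, $\lambda_i$ is almost determined by $\hat q_i$ and the front. If $\lambda_i=l$ is not a multiple of $n/K$, then $i\in\mathcal C_{l-1}\setminus\mathcal C_l$, whence
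$$r_{l+1}<|\hat q_i|<r_{l-1}.$$
At most two values of $l$ satisfy this. So, given the front and $\hat q_i$, there are at most $K+3$ possible values of $\lambda_i$.

\emph{Summation.} The front is a decreasing sequence of integers in $[-3n,L]$, so there are at most $2^{L+3n+1}$ fronts. There are at most $2^N$ choices of leaders. For each front, each $N$, each choice of leaders and each $\lambda$, apply \eqref{liou} to the set $G$ defined by the above constraints. We carry out the sum over $\lambda$ under the integral sign, where it has at most $(K+3)^{N+m}$ nonzero terms. Each follower ranges over a shell of volume at most $Ch$. With $Z=z\int e^{-\beta|v|^2}\dd v$, formula \eqref{vol} gives
$$\mathbb P(\mathcal B)\leq2^{L+3n+1}\sum_{N\geq0}2^N\big((K+3)Z\big)^{N+m}(Ch)^m\frac{\big(c_d(AL)^d\big)^N}{(dN)!}\leq e^{C'L}h^m .$$
The result follows from \eqref{param}.
\end{proof}

The passage to infinite systems is deterministic.

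\begin{proposition}\label{crit}
Let $\omega$ be admissible and let $L_k\nearrow\infty$ be integers. Assume that $\omega\cap B_{L_k}$ has a solution $x^k$ on $[0,T]$ for every $k$. Assume also that, for some $a_0\in(1/2,1)$,
\begin{enumerate}[(a)]
\item for large $k$, the speeds of $x^k$ and $x^{k+1}$ are at most $L_k^{a_0}$;
\item for every rational $a\in(a_0,1)$ there is $K$ such that, for large $k$, the front of $x^k$ with $L=L_k$ satisfies $r_n\geq L_k/2$.
\end{enumerate}
Then $\omega$ has exactly one tempered solution on $[0,T]$. For large $k$ it coincides with $x^k$ in $B_{L_k/2}$.
\end{proposition}

\begin{proof}
By Lemma \ref{front}(2), for large $k$ the solutions $x^k$ and $x^{k+1}$ coincide in $B_{L_k/2}$. Hence all $x^{k'}$ with $k'\geq k$ coincide there. A sphere of $x^k$ travels at most $TL_k^{a_0}=o(L_k)$. So, for large $k$, a given sphere and all its collision partners stay in $B_{L_k/2}$, and their paths no longer depend on $k$. The limiting paths form a solution.

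Where $L_k/2\leq|q|<L_{k+1}/2$, this solution agrees with $x^{k+1}$. Its speeds there are at most $L_k^{a_0}\leq(2|q|)^{a_0}$, so it is tempered.

Finally, let $x'$ be a tempered solution. For a suitable rational $a\in(a_0,1)$ and large $k$, its speeds in $B_{L_k+1}$ are at most $L_k^a$. Lemma \ref{front}(2) shows that $x'$ coincides with $x^k$ in $B_{L_k/2}$, which proves uniqueness.
\end{proof}

\section{Existence theory}

\subsection{States of finite entropy in a tube}

Let $\Lambda$ be a tube and let $\omega$ be a random admissible configuration. Denote by $\nu_L$ the law of $\omega\cap B_L$. Denote by $\pi_L$ the Poisson law with intensity $e^{-|v|^2}\dd q\,\dd v$ on $(\Lambda\cap B_L)\times\R^d$. The relative entropy
$$H(\nu_L|\pi_L)=\int\log\frac{\dd\nu_L}{\dd\pi_L}\,\dd\nu_L$$
equals $\E\sum_{\omega\cap B_L}|v_i|^2$ minus the Gibbs entropy of $\nu_L$, up to a term $O(L)$. It is thus $O(L)$ for every state with finite energy and entropy per unit length.

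\begin{theorem}\label{thmtube}
Assume that, for some $0\leq\theta<1$ and some $C$,
\begin{equation}\label{ent}
H(\nu_L|\pi_L)\leq CL(\log L)^\theta\qquad\text{for all }L\geq2 .
\end{equation}
Then almost surely, for every $T>0$, problem \eqref{HS} has exactly one tempered solution on $[0,T]$.
\end{theorem}

\begin{proof}
It is enough to treat a fixed integer $T$, because Lemma \ref{front}(2) also applies to a solution $x'$ defined on a shorter interval. Put $L_0=4$ and $L_{k+1}=\lfloor L_k^{3/2}\rfloor$. Since $\nu_L\ll\pi_L$, the solutions $x^k$ exist almost surely.

The entropy inequality gives
$$\E\sum_{\omega\cap B_L}\tfrac12|v_i|^2\leq H(\nu_L|\pi_L)+\log\int e^{\sum|v_i|^2/2}\dd\pi_L\leq CL\log L .$$
By Markov's inequality and the Borel--Cantelli lemma, $\sum_{\omega\cap B_{L_k}}|v_i|^2\leq L_k^{6/5}$ for large $k$. Energy is conserved, so condition (a) of Proposition \ref{crit} holds with $a_0=9/10$.

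Fix $a\in(a_0,1)$ and take $K=1$. Let $\mathcal E_L$ be the set of admissible configurations in $\Lambda\cap B_L$ whose solution has speeds at most $L^a$ and satisfies $r_n<L/2$. Such a configuration has at most $CL$ spheres, and for large $L$ they stay in $B_{2L}$. Any $CL$ points of $\Lambda\cap B_{2L}$ form an $AL$-short set for a fixed $A$, as one sees by ordering them along the axis. So the set $P_0$ of all spheres is an $A$-thin pruning. The number of disjoint adjacent pairs in the bridges is at least
$$\sum_{l<n}\frac{\Delta_l-4}4\geq\frac L8-n\geq\frac L{10}.$$
Proposition \ref{key}, applied to the Poisson law, gives $\pi_L(\mathcal E_L)\leq e^{-cL\log L}$. A second use of the entropy inequality yields
$$\nu_L(\mathcal E_L)\leq\frac{\log2+H(\nu_L|\pi_L)}{cL\log L}\leq C(\log L)^{\theta-1}.$$
This is summable along $(L_k)$, because $\log L_k$ grows geometrically. Condition (b) of Proposition \ref{crit} therefore holds almost surely.
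\end{proof}

\subsection{The Riemann problem in the plane}

Let now $\Lambda=\R^2$. Let $\Gamma$ be a finite union of closed segments and half-lines, and let $U_1,\dots,U_p$ be the components of its complement. Fix $w\geq2$ and put
$$\Omega_\alpha=\{q\in U_\alpha\,;\,\mathrm{dist}(q,\Gamma)>w\}.$$
To each region we attach an activity $z_\alpha\geq0$ and a nondegenerate Maxwellian $\mathcal M_\alpha$ with mean velocity $u_\alpha$.

\begin{definition}\label{pG}
A random admissible configuration $\omega$ is \emph{piecewise Gibbs} if it has bounded correlations and satisfies the following condition. For every $\alpha$ and every bounded Borel set $O\subset\Omega_\alpha$, the law of $\omega\cap O$ given the rest of $\omega$ is the Poisson law with intensity $z_\alpha\mathcal M_\alpha(v)\,\dd q\,\dd v$, conditioned on admissibility of the whole configuration.
\end{definition}

In the layer of width $w$ around $\Gamma$, nothing is assumed beyond \eqref{corr}.

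\begin{theorem}\label{thmplane}
Let $\omega$ be piecewise Gibbs. Then almost surely, for every $T>0$, problem \eqref{HS} has exactly one tempered solution on $[0,T]$. It satisfies $|v_i(t)|\leq C(\omega,T)(1+|q_i(t)|)^{1/2}$.
\end{theorem}

To prove this, we compare the true motion with a stationary one. Fix $T$ and a large integer $L$. Let $I$ be the set of disks of $\omega\cap B_L$, and let $x=(x_i(t))_{i\in I}$ denote their positions under the finite dynamics in $\R^2$. This solution exists almost surely by \eqref{corr} and Theorem \ref{finite}. Let $I_\alpha$ be the set of disks of $I$ starting in $\Omega_\alpha$, and let $I_0$ be the set of the remaining ones.

Condition on all disks of $\omega$ outside $\bigcup_\alpha\Omega_\alpha\cap B_L$. Let $W_\alpha$ be the set of points of $\Omega_\alpha\cap B_L$ at distance more than $1$ from their centres. The families $I_1,\dots,I_p$ are then independent, and $I_\alpha$ has the grand canonical law in $W_\alpha$.

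Define the \emph{reference motion} $y=(y_i(t))_{i\in I\setminus I_0}$ by letting each family $I_\alpha$ move alone in the container $W_\alpha+tu_\alpha$. Reflections are specular in the frame of the container. In that frame the law is stationary, by Theorem \ref{finite}. Hence the configuration of $y$ at time $t$ satisfies \eqref{corr}, with constants independent of $t$ and $L$.

\begin{lemma}\label{damage}
There are $K,\delta,A,c$, independent of $L$, such that for large $L$ the following hold with probability at least $1-e^{-cL}$.
\begin{enumerate}
\item The speeds of $x$ on $[0,T]$ are at most $\sqrt{AL}$.
\item The solution $x$ has an $A$-thin pruning with the following property. If a set of disks is connected by distances at most $1+\delta$ in $x(t)$, where $t\in[0,T]$, then either it is contained in $P_{K-1}$, or $x_i(t)=y_i(t)$ for all its members.
\end{enumerate}
\end{lemma}

\begin{proof}
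Put $\tau=T/K$. The constants $C$ and $C_0$ below may depend on $T$ and on the state. They do not depend on $L$, nor on the parameters $K,\delta,M,\eps,\eps'$, which will be chosen later.

Let $\Gamma_L$ be the union of $\Gamma\cap B_L$, the circle $\partial B_L$, and a bounded number of segments which make it connected and make it contain the origin. Its length is at most $CL$. Put $\rho=w+2+T\max_\alpha|u_\alpha|$. During $[0,T]$ all walls of the containers stay at distance less than $\rho$ from $\Gamma_L$.

\smallskip
\emph{Construction of the pruning.} In a given window, call two disks \emph{linked} if they come within distance $1+\delta$ in $x$, or collide in $y$. Call a disk \emph{exposed} if its path in $x$ or in $y$ comes within distance $\rho$ of $\Gamma_L$. For $X\subset I$, let $\mathrm{cl}_k(X)$ be the union of those components of the link graph of $[t_k,t_{k+1}]$ which meet $X$ or contain an exposed disk. Define
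\begin{equation*}\begin{split}
D_0=I_0,&\qquad D_{k+1}=\mathrm{cl}_k(D_k)\qquad(0\leq k<K),\\
P_{K-1}=D_K,&\qquad P_k=\mathrm{cl}_k(P_{k+1})\qquad(0\leq k<K-1).
\end{split}\end{equation*}
Then $(P_k)$ is a pruning. We claim that
\begin{equation}\label{agree}
x_i=y_i\ \text{ on }[0,t_k]\qquad\text{for all } i\notin D_k,
\end{equation}
velocities included. Assume this for $k$, and consider $Y=I\setminus D_{k+1}$. In $y$, the disks of $Y$ have stayed at distance more than $\rho$ from $\Gamma_L$ up to time $t_{k+1}$. So each has remained in its own region $U_\alpha\cap B_L$, away from the walls and from the disks of $Y$ in other regions. During $[t_k,t_{k+1}]$ they do not collide with $D_{k+1}$, either in $x$ or in $y$. In both motions $Y$ therefore follows the finite dynamics in $\R^2$, from the same state. This proves \eqref{agree}.

A connected set as in (2), at a time $t\in[t_k,t_{k+1}]$, lies in one component of the link graph. It is thus contained in $D_{k+1}\subset P_{K-1}$ or disjoint from $D_{k+1}$. With \eqref{agree}, this gives the alternative in (2). It remains to prove thinness and (1).

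\smallskip
\emph{Energy and length.} Write $X_0\subset X_1\subset\dots\subset X_{2K-1}$ for the sequence $D_0,\dots,D_K,P_{K-2},\dots,P_0$. Let $J_j$ be the window used to pass from $X_{j-1}$ to $X_j$. Let $\theta_j$ be the common endpoint of $J_{j-1}$ and $J_j$, with $\theta_1=0$. By \eqref{agree}, the disks of $F_j=X_j\setminus X_{j-1}$ have the same state in $x$ and in $y$ at time $\theta_j$. Set
$$E_j=L+\sum_{i\in X_j}\big(1+|\dot x_i|^2+|\dot y_i-u_{\alpha(i)}|^2\big).$$
Here $\alpha(i)$ is the index of the family of $i$, and the last term is omitted for $i\in I_0$. For $j\geq1$ this quantity is constant on $J_j$, and $E_0$ is evaluated at time $0$. Comparing at time $\theta_j$, we get
\begin{equation}\label{Ej}
E_{j-1}\leq E_j\leq E_{j-1}+C\sum_{i\in F_j}\big(1+|\dot y_i(\theta_j)|^2\big).
\end{equation}
Moreover, the paths of the disks of $X_j$ during $J_j$, in $x$ and in $y$, have total length at most $C\tau E_j$.

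We now build connected sets $S_j$. Let $S_0$ consist of $\Gamma_L$ and of a segment of length at most $w$ joining it to each centre in $I_0$. To obtain $S_j$, add to $S_{j-1}$ the paths of $X_j$ during $J_j$. For $i\in X_{j-1}$ these paths meet $S_{j-1}$ at time $\theta_j$. For $i\in F_j$ the two paths meet each other at that time. Following a spanning forest of the links, we make $S_j$ connected by adding one segment of length at most $\rho$ for each $i\in F_j$. Since $j\tau\leq2T$, the length of $S_j$ is at most
$$CL+\rho|X_j|+Cj\tau E_j\leq C_0E_j ,$$
where we take $C_0\geq1$. A finite connected graph can be toured by using each edge twice. Hence every finite subset of $S_j$ is $R_j$-short, with $R_j=2C_0E_j\geq L$.

\smallskip
\emph{Growth in one window.} Apply Lemma \ref{static} to $\omega$ and to the configurations of $y$ at the times $t_0,\dots,t_K$. We use part (1) with a parameter $\eps$, which fixes $M$, and part (2) with a parameter $\eps'$, which fixes $\delta$. For large $L$, all these conclusions hold with probability at least $1-e^{-cL}$, and we assume them from now on. The set $I_0$ is $CL$-short and has at most $CL$ elements, so $E_0=O(L)$.

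Call a disk of $X_j$ \emph{mobile} if one of its paths during $J_j$ is longer than $\delta$. There are at most $C\tau E_j/\delta$ mobile disks. The centres of $F_j$ at time $\theta_j$ are at mutual distances at least $1$, and they lie on $S_j$. A disk of $F_j$ which is not mobile is of one of three types.
\begin{enumerate}[(i)]
\item It is exposed. At time $\theta_j$ it is then within distance $\rho+1$ of $\Gamma_L$. There are at most $CL$ such disks.
\item It is linked to a mobile disk or to a disk of $X_{j-1}$. At time $\theta_j$ it is then within distance $2$ of a path of that disk. A path of length $\ell$ accounts for at most $C(1+\ell)$ centres. So there are at most $C(|X_{j-1}|+\tau E_j/\delta)$ such disks.
\item It is linked to another disk of $F_j$ which is not mobile. At time $\theta_j$ their distance then lies in $[1,1+3\delta]$. The graph of such pairs has bounded degree, so a maximal matching covers a fixed fraction of these disks. By Lemma \ref{static}(2) there are at most $C\eps'R_j$ of them.
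\end{enumerate}
Altogether $|F_j|\leq CE_{j-1}+C(\eps'+\tau/\delta)E_j$. By \eqref{Ej} and Lemma \ref{static}(1),
$$E_j\leq C(1+M^2)E_{j-1}+C\Big[\eps+(1+M^2)\Big(\eps'+\frac\tau\delta\Big)\Big]E_j .$$
Choose first $\eps$, then $\eps'$, and finally $K$, so that the last term is at most $E_j/2$. As $E_j$ is finite, we obtain
\begin{equation}\label{growth}
E_j\leq C_1E_{j-1},
\end{equation}
with $C_1$ independent of $L$. Therefore $E_{2K-1}=O(L)$.

\smallskip
\emph{Conclusion.} The path in $x$ of each disk of $P_0$, up to its lifetime, lies in $S_{2K-1}$. So the pruning is $A$-thin for some $A$ independent of $L$.

During $[t_k,t_{k+1}]$ the disks of $D_{k+1}$ have squared speed at most $E_{k+1}=O(L)$. Let $i\notin D_{k+1}$. Then $x_i(t_k)=y_i(t_k)\in B_L$, and $|\dot y_i(t_k)|^2\leq M^2+\eps L$ by Lemma \ref{static}(1). The link component of $i$ in this window is disjoint from $D_{k+1}$, so \eqref{agree} applies to it. Repeat the proof of \eqref{growth} with $\{i\}$ in place of $X_{j-1}$, this component in place of $X_j$, and the segment $[0,x_i(t_k)]$ in place of $S_{j-1}$. It shows that the component has energy $O(L)$. This proves (1), after enlarging $A$.
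\end{proof}

\begin{proof}[Proof of Theorem \ref{thmplane}]
As before, fix an integer $T$. Let $K,\delta,A$ be given by Lemma \ref{damage}, and take $L_k=2^k$. By the Borel--Cantelli lemma, condition (a) of Proposition \ref{crit} holds almost surely with $a_0=2/3$.

Fix $a\in(a_0,1)$, and let $L$ be so large that $h\leq\delta$. Consider the simple paths with $b$ edges, of lengths in $[1,1+h]$, which start in $B_L$ and occur in $y$ at one of the times $s_l$. By \eqref{corr} their expected number is at most $CnL^2(Ch)^b$. In view of \eqref{param}, we can fix $b$ so that this is at most $1/L$ for large $L$.

Suppose that there is no such path and that the conclusions of Lemma \ref{damage} hold. A bridge which is not contained in $P_{K-1}$ also occurs in $y$, and so it has $\Delta_l\leq2b+4$. If $r_n<L/2$, the bridges contained in $P_{K-1}$ therefore have at least
$$\frac14\Big(\frac L2-(2b+4)n\Big)\geq\frac L{10}$$
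disjoint adjacent pairs. Thus the event $\mathcal B$ of Proposition \ref{key} occurs for $\omega\cap B_L$.

It follows that $r_n\geq L/2$ outside an event of probability at most
$$L^{-1}+e^{-cL}+e^{-cL\log L}.$$
This is summable along $(L_k)$, so Proposition \ref{crit} applies. The bound on the speeds follows from Lemma \ref{damage}(1), since the solution coincides with $x^k$ in $B_{L_k/2}$.
\end{proof}

\begin{remark}\label{limit}
Proposition \ref{key} gains $e^{-cL\log L}$ and loses a constant factor for each sphere kept in the pruning. For a state out of equilibrium throughout $\R^d$ we would have to keep about $L^d$ spheres. For a flat interface we would have to keep about $L^{d-1}$. The argument therefore gives nothing in the first case when $d\geq2$, or in the second when $d\geq3$.
\end{remark}

\section{Some examples}

\subsection{Shock tubes and reservoirs in contact}

In a tube, every admissible state with bounded correlations satisfies \eqref{ent} with $\theta=0$. Indeed, the densities of $\nu_L$ are bounded by the correlation functions. Hence $\log(\dd\nu_L/\dd\pi_L)\leq CL+\sum|v_i|^2$, and this has expectation $O(L)$. This covers local Gibbs states whose activity and mean velocity are bounded measurable functions of the position, and whose temperature is bounded above and away from zero.

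Theorem \ref{thmtube} requires neither Gibbs positions nor Gaussian tails. For example, the centres may be uniformly distributed in disjoint small balls of a fixed radius, arranged periodically and far enough apart. The velocities may be independent, with any common bounded density of finite variance.

In the plane, let $\eta_+$ and $\eta_-$ be independent Gibbs configurations with arbitrary parameters. Keep the disks of $\eta_\pm$ with $\pm q\cdot e_1>1/2$. Their union is piecewise Gibbs with $\Gamma=\{q\cdot e_1=0\}$ and $w=2$. So is the state obtained by letting two half-planes reach equilibrium on either side of a partition, which is removed at time $0$. Theorem \ref{thmplane} thus covers reservoirs at different temperatures, colliding streams, shear layers and expansion into vacuum. It also covers the Riemann problem with four quadrants.

\subsection{A signal from infinity}

The next example is the classical row of spheres with summable gaps (compare \cite{La75,PL}). We check that its behaviour survives perturbations of polynomial size. This is what determines its entropy.

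\begin{proposition}\label{sharp}
In every tube there is an initial law satisfying \eqref{ent} with $\theta=1$ for which, almost surely, \eqref{HS} has two different solutions on $[0,1]$ with speeds at most $2$.
\end{proposition}

\begin{proof}
Fix a large integer $j_0$. Put $p_{j_0}=0$ and $p_j=p_{j-1}+1+j^{-2}$ for $j>j_0$. Put $\eps_j=j^{-6}$. Let the states of the spheres $j\geq j_0$ be independent and uniformly distributed on
$$\{|q-p_je_1|\leq\eps_j,\ |v|\leq\eps_j\},$$
where $e_1$ spans the axis of the tube. Sphere $j$ contributes $O(\log j)$ to the relative entropy, so $H(\nu_L|\pi_L)=O(L\log L)$. Since $\eps_j$ is much smaller than $j^{-2}$, free motion is a solution on $[0,1]$.

To find another one, fix $m>j_0$ and replace the initial velocity of sphere $m$ by $w_m=-e_1$. We show by downward induction that each sphere $j\leq m$ is set in motion no later than $2\sum_{k>j}k^{-2}$, with a velocity $w_j$ satisfying
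$$|w_j^\perp|\leq11\eps_j,\qquad|w_j+e_1|\leq C\sum_{k>j}\eps_k .$$
Here $\perp$ denotes the component orthogonal to $e_1$.

Assume this for some $j>j_0$. Until it is hit, each sphere $k$ stays within $2\eps_k$ of $p_ke_1$. So sphere $j$ meets sphere $j-1$ after a time between $j^{-2}/2$ and $2j^{-2}$. For $j_0$ large, the collision normal $e$ satisfies
$$|e^\perp|\leq2\eps_j+2\eps_{j-1}+22j^{-2}\eps_j\leq5\eps_j .$$
By \eqref{coll},
$$w_{j-1}=v_{j-1}+\big((w_j-v_{j-1})\cdot e\big)e .$$
Hence $|w_{j-1}^\perp|\leq\eps_{j-1}+10\eps_j\leq11\eps_{j-1}$. Also, $w_j-w_{j-1}$ is the component of $w_j-v_{j-1}$ orthogonal to $e$, and so it is $O(\eps_j)$. This completes the induction.

Sphere $j$ is left with the velocity $w_j+v_{j-1}-w_{j-1}=O(\eps_j)$. Sphere $j-1$ recedes from it by a distance of order $j^{-2}$ before it stops in turn, and sphere $j_0$ simply moves away. So there is no other collision before time $1$. For $j_0$ large no sphere reaches the wall.

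Now let $m\to\infty$ along a diagonal subsequence on which all collision times and velocities converge. The bounds above are uniform in $m$. In the limit each sphere is first hit at a positive time, and its collisions are transversal and take place at distinct times. The limit is therefore a solution with the original initial data. In it, sphere $j_0$ acquires a speed close to $1$ before time $1$, so it differs from free motion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al75} {\sc R. K. Alexander}, The infinite hard sphere system, Ph.D. thesis, University of California, Berkeley, 1975.

\bibitem{Al76} {\sc R. Alexander}, Time evolution for infinitely many hard spheres, {\em Comm. Math. Phys.}, {\bf 49} (1976), 217--232.

\bibitem{APST} {\sc K. Aoki, M. Pulvirenti, S. Simonella, T. Tsuji}, Backward clusters, hierarchy and Wild sums for a hard sphere system in a low-density regime, {\em Math. Models Methods Appl. Sci.}, {\bf 25} (2015), 995--1010.

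\bibitem{BCM} {\sc P. Butt\`a, E. Caglioti, C. Marchioro}, On the motion of a charged particle interacting with an infinitely extended system, {\em Comm. Math. Phys.}, {\bf 233} (2003), 545--569.

\bibitem{CMP} {\sc E. Caglioti, C. Marchioro, M. Pulvirenti}, Non-equilibrium dynamics of three-dimensional infinite particle systems, {\em Comm. Math. Phys.}, {\bf 215} (2000), 25--43.

\bibitem{CIP} {\sc C. Cercignani, R. Illner, M. Pulvirenti}, The Mathematical Theory of Dilute Gases, {\em Springer}, 1994.

\bibitem{CFS} {\sc I. P. Cornfeld, S. V. Fomin, Ya. G. Sinai}, Ergodic Theory, {\em Springer}, 1982.

\bibitem{DF} {\sc R. L. Dobrushin, J. Fritz}, Non-equilibrium dynamics of one-dimensional infinite particle systems with a hard-core interaction, {\em Comm. Math. Phys.}, {\bf 55} (1977), 275--292.

\bibitem{FD} {\sc J. Fritz, R. L. Dobrushin}, Non-equilibrium dynamics of two-dimensional infinite particle systems with a singular interaction, {\em Comm. Math. Phys.}, {\bf 57} (1977), 67--81.

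\bibitem{GM} {\sc J.-B. Gou\'er\'e, R. Marchand}, Continuous first-passage percolation and continuous greedy paths model: linear growth, {\em Ann. Appl. Probab.}, {\bf 18} (2008), 2300--2319.

\bibitem{La68} {\sc O. E. Lanford III}, The classical mechanics of one-dimensional systems of infinitely many particles. I. An existence theorem, {\em Comm. Math. Phys.}, {\bf 9} (1968), 176--191.

\bibitem{La75} {\sc O. E. Lanford III}, Time evolution of large classical systems, {\em Lecture Notes in Physics}, {\bf 38}, Springer, 1975, 1--111.

\bibitem{PL} {\sc J. P\'erez Laraudogoitia}, A beautiful supertask, {\em Mind}, {\bf 105} (1996), 81--83.

\bibitem{PS} {\sc M. Pulvirenti, S. Simonella}, Some considerations on the fluid-dynamical limit of particle systems, arXiv:2609.18550, 2026.

\bibitem{SS} {\sc R. Siegmund-Schultze}, On non-equilibrium dynamics of multidimensional infinite particle systems in the translation invariant case, {\em Comm. Math. Phys.}, {\bf 100} (1985), 245--265.

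\bibitem{Si} {\sc Ya. G. Sinai}, Construction of a cluster dynamics for the dynamical systems of statistical mechanics, {\em Vestnik Moskov. Univ. Ser. I Mat. Meh.}, {\bf 29} (1974), 152--158.

\bibitem{Sp} {\sc H. Spohn}, Large Scale Dynamics of Interacting Particles, {\em Springer}, 1991.

\end{thebibliography}

\end{document}
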